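\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{fact}

\renewcommand\epsilon\varepsilon
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Ext}{\operatorname{Extend}}

\title{Breaking the \(2^{n/2}\) and \(2^n\) Barriers for Weighted Tardy Jobs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the weighted tardy jobs problem, \(n\) jobs with due dates are scheduled on \(m\) identical machines so that the jobs missing their due dates have minimum total weight.
In terms of \(n\), the best known running times are \(O^*(2^{n/2})\) for one machine, by meet-in-the-middle, and \(O^*(2^n)\) for three or more machines.
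We improve both bounds.
For one machine we obtain randomized time \(O^*(2^{(1/2-\epsilon)n})\) for a constant \(\epsilon>0\).
To this end we prove that meet-in-the-middle can be beaten for this problem if and only if it can be beaten for Subset Sum, for which this was achieved recently.
For every fixed \(m\) we give a deterministic algorithm with running time \(O^*(2^{(1-\epsilon_m)n})\), where \(\epsilon_m>0\).
This extends the bin packing theorem of Nederlof, Pawlewicz, Swennenhuis, and W\k{e}grzycki [SIAM J.\ Comput., 2023] to arbitrary due dates and weights.
When \(m\) is part of the input, we obtain randomized time \(O^*(2^{n-n^{\Omega(1)}})\).
\end{abstract}

\section{Introduction}
An instance of the weighted tardy jobs problem consists of \(m\) identical machines and the jobs \([n]=\{1,\ldots,n\}\).
Job \(j\) has a processing time \(p_j\), a weight \(w_j\), and a due date \(d_j\), all positive integers.
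We seek a schedule in which the jobs that finish after their due dates have the smallest possible total weight.
The problem is written \(1||\sum_jw_jU_j\) for one machine, \(P_m||\sum_jw_jU_j\) for fixed \(m\), and \(P||\sum_jw_jU_j\) if \(m\) is part of the input.

Number the jobs so that \(d_1\le\cdots\le d_n\), and write \(a(X)=\sum_{j\in X}a_j\) for a vector \(a\).
By the earliest-due-date rule, one machine can complete all jobs of a set \(X\) on time exactly if
\begin{equation}\label{eq:feasible}
  p(X\cap[j])\le d_j\qquad\text{for all }j\in[n].
\end{equation}
We call such a set \emph{feasible}.
The task is thus to partition \([n]\) into \(m\) feasible sets and a \emph{late set} of minimum weight.

The single-machine problem appears as Job Sequencing in Karp's list of NP-complete problems~\cite{Karp}.
For small due dates the problem is solved efficiently by the dynamic program of Lawler and Moore~\cite{LM}, whose running time Jansen, Schumacher, and Wambsganz~\cite{JSW} reduced to \(\tilde O(n+d_{\max}^{m+1})\).
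For large numbers, the best bounds recorded in~\cite{JSW} are \(O^*(2^{n/2})\) for one machine~\cite{LLST14} and \(O^*(2^n)\) for parallel machines~\cite{DDGGW}.
Here \(O^*\) hides factors polynomial in the input length.

The first bound comes from the meet-in-the-middle method of Horowitz and Sahni~\cite{HS}.
For Subset Sum, its exponent was recently lowered for the first time since 1974~\cite{OAI,LY}.
This carries over to knapsack, the case of a common due date, because one inequality can be replaced by a choice among polynomially many equations~\cite{NLZ}.
Doing the same for the \(n\) inequalities in~\eqref{eq:feasible} would cost a factor \(n^{O(n)}\).
We show that the barrier can be broken nevertheless.

\begin{restatable}{theorem}{thmone}\label{thm:one}
There is a constant \(\epsilon>0\) such that \(1||\sum_jw_jU_j\) can be solved by a bounded-error randomized algorithm in time \(O^*(2^{(1/2-\epsilon)n})\).
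\end{restatable}

The proof distinguishes two kinds of optimal schedules.
If the schedule rarely comes close to a due date, a small fraction of the inequalities certify that it is feasible.
We rewrite these so that they involve few variables on average, and can then afford to turn them into equations.
If the schedule often comes close to a due date, its first and its second part lie in lists that are exponentially shorter than \(2^{n/2}\).

The Subset Sum algorithm is used as a black box, and any exponent below \(1/2\) suffices.
As Subset Sum is a special case of \(1||\sum_jw_jU_j\), beating meet-in-the-middle is equivalent for the two problems.
The resulting \(\epsilon\) is extremely small, so the theorem is of theoretical interest only.

Our results for parallel machines do not depend on the new Subset Sum algorithms.

\begin{restatable}{theorem}{thmfixed}\label{thm:fixed}
For every fixed \(m\), the problem \(P_m||\sum_jw_jU_j\) can be solved deterministically in time \(O^*(2^{(1-\epsilon_m)n})\), where \(\epsilon_m=\Omega(m^{-12}/\log^2(2m))\).
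\end{restatable}

\begin{restatable}{theorem}{thmany}\label{thm:any}
The problem \(P||\sum_jw_jU_j\) can be solved by a bounded-error randomized algorithm in time \(O^*(2^{n-\Omega(n^{1/30})})\).
\end{restatable}

Theorem~\ref{thm:fixed} improves the best known bound for every \(m\ge3\).
For \(m=2\), the known \(O^*(3^{n/2})\) algorithm~\cite{LLST13} remains faster.
The main idea is to cut each machine at the last due date that it nearly misses.
The parts before the cuts satisfy a common equation that few job sets satisfy, and the parts after the cuts tolerate rounding.

\subsection{Related Work}
Lent\'e, Liedloff, Soukhal, and T'kindt~\cite{LLST13,LLST14} solve \(P_m||\sum_jw_jU_j\) in time \(O^*((m+1)^{n/2})\) and \(P||\sum_jw_jU_j\) in time \(O^*(3^n)\).
Dhar, D\"urr, Ghazy, Greilhuber, and W\k{e}grzycki~\cite{DDGGW} improved the latter to \(O^*(2^n)\) by fast subset convolution.

Subset Sum algorithms with an exponent below \(1/2\) are given in preprints by OpenAI~\cite{OAI} and by Li and Ye~\cite{LY}.
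We use the following statement.

\begin{fact}[\cite{OAI}]\label{fact:ss}
There is a bounded-error randomized algorithm that, for every fixed \(c\), decides Subset Sum on \(n\) positive integers and a target of at most \(n^c\) bits each in time \(O^*(2^{0.49n})\).
\end{fact}

The replacement of one inequality by few equations is due to Hansen and Podolskii~\cite{HP} and to Nederlof, van Leeuwen, and van der Zwaan~\cite{NLZ}.
Lemma~\ref{lem:ineq} restates it in the form we need.

The closest predecessor of Theorem~\ref{thm:fixed} is the randomized \(O^*(2^{(1-\epsilon_m)n})\) algorithm for bin packing with \(m\) bins by Nederlof, Pawlewicz, Swennenhuis, and W\k{e}grzycki~\cite{NPSW}.
From their work we take two ideas: rounding at the precision where the number of subset sums becomes exponential, and treating tight and loose bins separately.
We also use their Littlewood--Offord theorem, in the sharper form of Jain, Sah, and Sawhney.
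Let \(\Sigma(q)=\{q(S):S\subseteq[n]\}\).

\begin{fact}[\cite{JSS}]\label{fact:jss}
There is a constant \(C_0\ge1\) with the following property.
If \(q\in\mathbb R^n\), \(n^{-2}\le\rho\le1\), and at least \(2^{(1-\rho)n}\) sets \(S\subseteq[n]\) have the same value \(q(S)\), then \(|\Sigma(q)|\le2^{C_0\sqrt\rho\,n}\).
\end{fact}

With due dates, a machine can be tight at one time and loose at another, and its jobs can no longer be added in an arbitrary order.
Lemmas~\ref{lem:cut} and~\ref{lem:chains} deal with these two difficulties.
Theorem~\ref{thm:any} additionally reorders a solution with many parts, an idea that Nederlof~\cite{Ned} used for set cover.
Chen, Mao, and Zhang~\cite{CMZ} recently announced a refutation of the Set Cover Conjecture.
That conjecture concerns sets of bounded size, whereas a machine may receive a linear number of jobs.

\paragraph{Organization of the Paper}
Section~\ref{sec:structure-one} studies schedules on one machine, and Section~\ref{sec:algo-one} derives Theorem~\ref{thm:one}.
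Sections~\ref{sec:structure-many} and~\ref{sec:algo-many} do the same for parallel machines and can be read independently.
Section~\ref{sec:conclusion} lists open questions.

\section{Structure of a Schedule on One Machine}\label{sec:structure-one}
We work with a slightly more general problem.
A \emph{row} is a pair of vectors \(a,d\in\bZ^n\), with arbitrary signs.
Its \emph{slacks} at \(x\in\{0,1\}^n\) are
\[
  \sigma_0(x)=0,\qquad \sigma_j(x)=d_j-\sum_{i\le j}a_ix_i\quad(j\in[n]).
\]
The vector \(x\) \emph{satisfies} the row if all slacks are nonnegative.
A \emph{prefix program} is a collection of rows, and a \emph{solution} satisfies all of them.
By~\eqref{eq:feasible}, the existence of a feasible set of weight at least \(V\) is a prefix program with the two rows \((p,d)\) and \((-w,(0,\ldots,0,-V))\).

The goal of this section is to describe solutions by equations.
A \emph{system} is a set of linear equations in \(x\in\{0,1\}^n\) whose coefficients and right-hand sides are integers of \(O(n^3)\) bits.
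We write \((u,v]=\{u+1,\ldots,v\}\).

\begin{lemma}[cf.\ \cite{HP,NLZ}]\label{lem:ineq}
There is a constant \(C_1\) such that, given an integer inequality \(a\cdot y\le t\) in \(\ell\ge1\) binary variables, we can compute in polynomial time at most \(C_1\ell^4\) equations with \(O(\ell^3)\)-bit integers such that \(y\) satisfies the inequality if and only if it satisfies at least one of the equations.
\end{lemma}
\begin{proof}
Frank and Tardos~\cite{FT} compute, for \(v\in\mathbb Q^r\) and an integer \(N\), in polynomial time a vector \(\bar v\in\bZ^r\) with \(\|\bar v\|_\infty\le2^{4r^3}N^{r(r+2)}\) such that \(v\cdot z\) and \(\bar v\cdot z\) have the same sign for all \(z\in\bZ^r\) with \(\|z\|_1<N\).
Applying this to \(v=(a,t)\) and \(N=\ell+2\), we may assume that all numbers have \(O(\ell^3)\) bits.
After replacing some \(y_i\) by \(1-y_i\), we may assume \(a\ge0\).
If now \(t<0\), we output nothing.
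Otherwise let \(L\ge0\) be minimal with \(2^L>t\), put
\[
  g_h(y)=\lfloor t/2^h\rfloor-\sum_i\lceil a_i/2^h\rceil y_i,
\]
and output the equations \(g_h(y)=z\) for \(0\le h\le L\) and \(0\le z<\ell\).

Each of them implies \(a\cdot y\le t\).
Conversely, if \(a\cdot y\le t\), then \(g_0(y)\ge0\), so there is a largest \(h\le L\) with \(g_h(y)\ge0\).
If \(h=L\), then \(g_h(y)=0\).
Otherwise \(g_h(y)\le2g_{h+1}(y)+\ell+1\le\ell-1\).
\end{proof}

Applied directly to \(K\) prefix inequalities, Lemma~\ref{lem:ineq} gives \(n^{O(K)}\) systems.
We need \(K\) linear in \(n\), and therefore lower the base from \(n\) to \(O(n/K)\).

\begin{lemma}\label{lem:prefixes}
There is a constant \(C_2\) with the following property.
Let \(a\in\bZ^n\), let \(J\subseteq[n]\) have size \(K\ge1\), and let \(c_j\in\bZ\) for \(j\in J\).
In time \(O^*((C_2n/K)^{6K})\) we can list at most \((C_2n/K)^{6K}\) systems of \(K\) equations such that \(x\) solves at least one of them if and only if \(\sum_{i\le j}a_ix_i\le c_j\) for all \(j\in J\).
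\end{lemma}
\begin{proof}
Let \(s_0(x)=0\) and \(s_j(x)=c_j-\sum_{i\le j}a_ix_i\) for \(j\in J\), and put \(\Pi=(en/K)^K\).
A \emph{parent map} is a map \(\phi\colon J\to J\cup\{0\}\) such that iterating \(\phi\) leads from every \(j\) to \(0\), and such that the lengths \(\ell_j=|j-\phi(j)|\) satisfy \(\prod_j\ell_j\le\Pi\).
The inequality \(s_j(x)\ge s_{\phi(j)}(x)\) involves only the \(\ell_j\) variables between \(j\) and \(\phi(j)\).
For every parent map we apply Lemma~\ref{lem:ineq} to these \(K\) inequalities, and output all ways of choosing one equation for each.
A solution of such a system satisfies \(s_j\ge s_{\phi(j)}\ge\cdots\ge s_0=0\) for all \(j\in J\).

Conversely, suppose that \(s_j(x)\ge0\) for all \(j\in J\).
Order \(J\cup\{0\}\) lexicographically by \((s_j(x),j)\), so that \(0\) comes first.
Among the indices that precede \(j\) in this order, let \(\phi(j)\) be one closest to \(j\).
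Then \(s_j(x)\ge s_{\phi(j)}(x)\), and iterating \(\phi\) leads to \(0\).
For every \(t\ge1\), the indices with \(\ell_j\ge t\), together with \(0\), have pairwise distance at least \(t\), since of any two of them one precedes the other.
So at most \(n/t\) indices have \(\ell_j\ge t\), and the \(i\)th largest length is at most \(n/i\).
Hence \(\prod_j\ell_j\le n^K/K!\le\Pi\).
Thus \(\phi\) is a parent map, and \(x\) solves one of its systems.

For each \(j\) and each length there are at most two choices of \(\phi(j)\), and \(\sum_{\ell\ge1}2\ell^{-2}<4\).
The number of systems is therefore at most
\[
  \sum_\phi\prod_{j\in J}C_1\ell_j^4\le C_1^K\Pi^6\sum_\phi\prod_{j\in J}\ell_j^{-2}\le(4C_1)^K\Pi^6.
\]
To enumerate the parent maps, we choose the values \(\phi(j)\ne j\) one at a time, backtrack when the product of the lengths exceeds \(\Pi\), and discard complete maps with a cycle.
By the same estimate, at most \(4^K\Pi^2\) partial maps survive at each depth.
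\end{proof}

Next we determine when few inequalities suffice to certify a whole row.
Fix a constant \(b\ge2\).
We may assume that \(b\) divides \(n\), by appending variables with coefficient \(0\) and bound \(d_n\).
The \emph{blocks} are the intervals \((u,v]\) with \(u\in\{0,b,\ldots,n-b\}\) and \(v=u+b\).
For a row and an index \(j\) in the block \((u,v]\), let
\[
  F_j=\max_y\bigl(\sigma_u(y)-\sigma_j(y)\bigr),\qquad
  G_j=\max_y\bigl(\sigma_v(y)-\sigma_j(y)\bigr),
\]
where \(y\) ranges over \(\{0,1\}^n\).
Both differences depend only on the variables of the block.
The block is \emph{critical} for \(x\) in this row if it contains an index \(j\) with
\begin{equation}\label{eq:critical}
  \sigma_u(x)<F_j\qquad\text{and}\qquad\sigma_v(x)<G_j.
\end{equation}
In other words, neither the slack at the start of the block nor the slack at its end guarantees that \(\sigma_j\ge0\).

\begin{lemma}\label{lem:few}
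There is a \(\gamma=O((\log b)/b)\) such that, given a row, we can list in time \(O^*(2^{\gamma n})\) at most \(2^{\gamma n}\) systems of at most \(n\) equations with the following properties.
\begin{enumerate}
\item Every solution of a listed system satisfies the row.
\item Every \(x\) that satisfies the row and has at most \(n/b^2\) critical blocks solves a listed system.
\end{enumerate}
\end{lemma}
\begin{proof}
For \(u\in\{b,2b,\ldots,n\}\), let \(\Theta_u\) consist of \(0\), the values \(F_j\) of the block after \(u\) (if there is one), and the values \(G_j\) of the block ending at \(u\).
We enumerate all ways of marking at most \(n/b^2\) blocks and of choosing a nonnegative \(\theta_u\in\Theta_u\) for each \(u\).
Put \(\theta_0=0\).
We keep a choice if every index \(j\) of every unmarked block \((u,v]\) has \(\theta_u\ge F_j\) or \(\theta_v\ge G_j\).
For each kept choice we apply Lemma~\ref{lem:prefixes} to the inequalities
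\begin{equation}\label{eq:certificate}
  \sigma_u\ge\theta_u\ \text{ for }u\in\{b,2b,\ldots,n\},\qquad
  \sigma_j\ge0\ \text{ for all other \(j\) in marked blocks.}
\end{equation}
Their number lies between \(n/b\) and \(2n/b\).
So we list at most \(2^{n/b}(2b+1)^{n/b}(C_2b)^{12n/b}\) systems in total, which is \(2^{\gamma n}\) with \(\gamma=O((\log b)/b)\).

For \(j\) in an unmarked block \((u,v]\), the inequalities~\eqref{eq:certificate} give \(\sigma_j\ge\max\{\theta_u-F_j,\theta_v-G_j\}\ge0\).
This proves the first property.
For the second, mark the critical blocks of \(x\), and let \(\theta_u\) be the largest element of \(\Theta_u\) that is at most \(\sigma_u(x)\).
Since~\eqref{eq:critical} fails in all unmarked blocks, this choice is kept, and \(x\) satisfies~\eqref{eq:certificate}.
\end{proof}

\section{Improved Algorithm for One Machine}\label{sec:algo-one}
Lemma~\ref{lem:few} leaves the solutions with many critical blocks.
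In Section~\ref{sec:lists} we find those by meet-in-the-middle on shortened lists.
In Section~\ref{sec:combine} we combine the two cases.

\subsection{Shortening the Lists}\label{sec:lists}
A critical block rules out at least one of the \(2^b\) assignments to its variables.
This gain is too small to pay for guessing which blocks are critical.
We avoid the guess by a standard counting argument for search trees, familiar from Kraft's inequality and from Knuth's estimator~\cite{Knuth}.

\begin{lemma}\label{lem:many}
Let \(\eta=2^{-b}/b^2\).
For prefix programs with a fixed number of rows there is a deterministic algorithm with running time \(O^*(2^{(1-\eta)n/2})\) that accepts only solvable programs, and that accepts whenever some solution has more than \(n/b^2\) critical blocks in some row.
\end{lemma}
\begin{proof}
Define the \emph{cost} of a node in a rooted tree as the product of the numbers of children of its proper ancestors.
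A random walk that starts at the root and always moves to a uniformly chosen child reaches a node with probability the inverse of its cost.
Hence each level has at most \(D\) nodes of cost at most \(D\).
Costs do not decrease along a path from the root, so we can list these nodes by a traversal that backtracks when the cost exceeds \(D\).
We use \(M=2^{(1-\eta)n/2}\) and \(D=2^{b+1}M\).

\emph{The algorithm.}
We try every row, every \(h\in\{0,b,\ldots,n-b\}\), and every \(g\in(h,n]\).
With the slacks of the chosen row we define two trees of partial assignments.
Each step in either tree assigns one block.
\begin{itemize}
\item The \emph{left tree} assigns the blocks of \((0,h]\) from left to right.
An assignment to \((0,v]\) is a node if \(\sigma_j\ge0\) for all \(j\in(0,v]\).
\item The \emph{right tree} first assigns the block containing \(g\), then the later blocks from left to right, and then the remaining blocks of \((h,n]\) from right to left.
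An assignment to \((u,v]\ni g\) determines \(\sigma_j-\sigma_g\) for all \(j\in(u,v]\).
It is a node if all these differences are nonnegative.
\end{itemize}
In both trees we list the complete assignments of cost at most \(D\), which takes time \(O^*(M)\).

We then test whether a listed left assignment \(y\) and a listed right assignment \(z\) form a solution.
Discard every \(y\) that violates an inequality with index at most \(h\) in any row.
A remaining pair is a solution exactly if every row \((a,d)\) satisfies
\[
  \sum_{i\le h}a_iy_i\le\min_{j>h}\Bigl(d_j-\sum_{h<i\le j}a_iz_i\Bigr).
\]
This is a dominance query in fixed dimension, and a range tree~\cite{Bentley} answers all queries in total time \(O^*(M)\).
We accept if we find a solution.

\emph{Correctness.}
Let \(x\) be a solution with more than \(n/b^2\) critical blocks in the chosen row.
Give each critical block the \emph{factor} \(2^b-1\) and each other block the factor \(2^b\).
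The product of all factors is at most \(2^n(1-2^{-b})^{n/b^2}\le M^2\), and it is at least \((2^b-1)^{n/b}>M\).
Choose \(h\) maximal such that the blocks of \((0,h]\) have product at most \(M\).
Then \(h<n\), and the blocks of \((h,n]\) have product at most \(2^bM\).
Let \(g\) minimize \(\sigma_g(x)\) over \((h,n]\).
The restrictions of \(x\) to \((0,h]\) and \((h,n]\) are then complete assignments in the two trees.

Consider a node on the path to one of them at which a critical block \((u,v]\) with \(g\notin(u,v]\) is assigned next.
We claim that it has at most \(2^b-1\) children.
Let \(j\) be as in~\eqref{eq:critical}, and recall that \(\sigma_g(x)\ge0\).
\begin{itemize}
\item In the left tree, the block assignment attaining \(F_j\) gives \(\sigma_j=\sigma_u(x)-F_j<0\).
\item In the right tree with \(g\le u\), it gives \(\sigma_j-\sigma_g=\sigma_u(x)-\sigma_g(x)-F_j<0\).
\item In the right tree with \(v<g\), the block assignment attaining \(G_j\) gives \(\sigma_j-\sigma_g=\sigma_v(x)-\sigma_g(x)-G_j<0\).
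\end{itemize}
This proves the claim.
At the block containing \(g\) there are at most \(2^b\) children, which is at most twice its factor.
So the two restrictions of \(x\) have cost at most \(M\) and \(2^{b+1}M\), respectively.
Both are listed, and the algorithm accepts.
\end{proof}

\subsection{The Algorithm}\label{sec:combine}
\begin{theorem}\label{thm:transfer}
Fix \(k\ge1\) and \(0<\delta<1/2\).
Suppose that Subset Sum on \(n\) integers of polynomial bit length can be decided with bounded error in time \(O^*(2^{(1/2-\delta)n})\).
Then prefix programs with \(k\) rows can be decided with bounded error in time \(O^*(2^{(1/2-\epsilon)n})\), where \(\epsilon=2^{-O((k/\delta)\log(k/\delta))}\).
\end{theorem}
\begin{proof}
Choose \(b=O((k/\delta)\log(k/\delta))\) so that \(k\gamma\le\delta/2\) in Lemma~\ref{lem:few}.
We first run the algorithm of Lemma~\ref{lem:many}.
Then we apply Lemma~\ref{lem:few} to every row and, for each of the at most \(2^{\delta n/2}\) ways of choosing one system per row, test whether the chosen systems have a common solution.
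We accept if either step succeeds.
By the two lemmas, this happens exactly if the program is solvable.

Each test is a Subset Sum instance with \(n\) integers.
Indeed, write the at most \(kn\) equations as \(E_i(x)=0\) for \(i=0,1,\ldots\), and take an \(O(n^3)\)-bit integer \(N\) that exceeds all possible values \(|E_i(x)|\).
The equations hold if and only if \(\sum_iN^iE_i(x)=0\), as one sees by reducing modulo \(N\) repeatedly.
This single equation has \(O(n^4)\)-bit coefficients.
We complement the variables with negative coefficients, reject if the target is negative, and replace each zero coefficient by the target plus one.

Repeating each test \(O(n)\) times and taking the majority makes the total error probability at most \(1/3\).
All tests together take time \(O^*(2^{(1/2-\delta/2)n})\).
The theorem follows with \(\epsilon=\min\{\delta,\eta\}/2\).
\end{proof}

\thmone*
\begin{proof}
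Apply Theorem~\ref{thm:transfer} with \(k=2\) and, by Fact~\ref{fact:ss}, \(\delta=0.01\).
A binary search over \(V\) finds the largest weight of a feasible set.
Fixing a variable of a prefix program yields another prefix program, so \(n\) further calls find such a set.
We repeat each call often enough to keep the overall error bounded.
\end{proof}

We note two further consequences.
First, with \(o(n)\) distinct due dates only \(o(n)\) of the inequalities~\eqref{eq:feasible} are needed.
Lemma~\ref{lem:prefixes} then reduces the problem to \(2^{o(n)}\) Subset Sum tests, which gives time \(O^*(2^{0.49n+o(n)})\).
Second, Theorem~\ref{thm:transfer} also beats \(2^{n/2}\) for maximum lateness on two unrelated machines.
There \(x_j\) indicates the machine of job \(j\), and each machine contributes one row.

\section{Structure of a Schedule on Parallel Machines}\label{sec:structure-many}
From now on we consider the decision version with a bound \(W\ge0\).
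A \emph{solution} is a partition of \([n]\) into feasible sets \(X_1,\ldots,X_m\) and a late set \(B_0\) with \(w(B_0)\le W\).
We may assume \(m\le n\).

Our construction depends on a number \(k\in[m]\) of machines that are cut and on a margin \(0<\alpha\le1/8\).
For Theorem~\ref{thm:fixed} we will take \(k=m\).
With \(C_0\) from Fact~\ref{fact:jss} and the binary entropy function \(H\), we choose
\begin{equation}\label{eq:parameters}
  \lambda=\alpha^2/k,\qquad\rho=(\lambda/C_0)^2,\qquad
  \beta=\Theta\bigl(\rho/\log(1/\rho)\bigr)\ \text{ with }\ 3\beta<\alpha,\ \ H(2\beta)\le\rho/2.
\end{equation}
We assume \(\rho\ge n^{-2}\), which holds for large \(n\) in both applications.

\begin{lemma}[cf.\ \cite{NPSW}]\label{lem:round}
In time \(O^*(2^{\lambda n})\) we can find an integer \(\pi\ge1\) such that the rounded processing times \(q_j=\lceil p_j/\pi\rceil\) have the following properties.
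\begin{enumerate}
\item \(|\Sigma(q)|\le(n+1)2^{\lambda n}\).
\item If \(\pi>1\), then every value is attained as \(q(S)\) by fewer than \(2^{(1-\rho)n}\) sets \(S\).
\end{enumerate}
\end{lemma}
\begin{proof}
Start with the least power of two \(\pi\ge\max_jp_j\), for which \(|\Sigma(q)|=n+1\).
Halve \(\pi\) as long as \(\pi>1\) and \(|\Sigma(q)|\le2^{\lambda n}\).
If halving turns \(q\) into \(q'\), then \(2q(S)-n\le q'(S)\le2q(S)\) for all \(S\), so \(|\Sigma(q')|\le(n+1)|\Sigma(q)|\).
Thus the first property holds throughout.
This also bounds the running time, since \(\Sigma(q)\) can be computed in time \(O^*(|\Sigma(q)|)\) by adding one job at a time.
If we stop with \(\pi>1\), then \(|\Sigma(q)|>2^{\lambda n}=2^{C_0\sqrt\rho\,n}\), and Fact~\ref{fact:jss} gives the second property.
\end{proof}

A \emph{cut} is a pair of integers \((h,Q)\) such that either \(h=Q=0\), or \(h\in[n]\) and \(d_h/\pi<Q\le d_h/\pi+n\).
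There are \(n^2+1\) cuts.
With respect to a cut,
\begin{itemize}
\item a \emph{head} is a set \(A\subseteq[h]\) with \(q(A)=Q\) and \(p(A\cap[j])\le d_j\) for all \(j\in[h]\);
\item a \emph{tail} is a set \(B\subseteq[n]\setminus[h]\) with \(\pi\cdot(Q+q(B\cap[j]))\le d_j\) for all \(j>h\).
\end{itemize}

\begin{lemma}\label{lem:cut}
A set is feasible if and only if it is the union of a head and a tail for some cut.
If \(\pi=1\), the head can be taken to be empty.
\end{lemma}
\begin{proof}
The union of a head and a tail satisfies~\eqref{eq:feasible} because \(p_j\le\pi q_j\).
Conversely, let \(X\) be feasible.
Let \(h\) be the largest index with \(\pi\cdot q(X\cap[h])>d_h\), or \(h=0\) if there is none, as is the case for \(\pi=1\).
Put \(Q=q(X\cap[h])\).
If \(h>0\), then \(d_h/\pi<Q\le p(X\cap[h])/\pi+n\le d_h/\pi+n\).
So \((h,Q)\) is a cut, \(X\cap[h]\) is a head, and \(X\setminus[h]\) is a tail by the maximality of \(h\).
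\end{proof}

Given a solution, we split \(X_i\) into a head \(A_i\) and a tail \(B_i\) as in this proof, for every \(i\in[k]\).
We write
\[
  Y=A_1\cup\cdots\cup A_k,\qquad R=X_{k+1}\cup\cdots\cup X_m.
\]
Once the cuts are fixed, these parts interact only by being disjoint.
We may therefore add them in any order.

Our algorithms will build \([n]\) one job at a time while visiting only few sets.
Call \(S\subseteq[n]\) \emph{balanced} if \(\bigl||S\cap[j]|-j/2\bigr|\le\beta n\) for all \(j\in[n]\).
By Hoeffding's inequality~\cite{Hoeffding}, at most \(2n\cdot2^ne^{-2\beta^2n}\) sets are unbalanced.
For disjoint sets \(Z\) and \(B\), the \emph{forward chain} consists of the sets \(Z\cup(B\cap[j])\) and the \emph{backward chain} of the sets \(Z\cup(B\setminus[j])\), where \(0\le j\le n\).
One of the two avoids the balanced sets, except near its ends.

\begin{lemma}\label{lem:chains}
Let \(Z\) and \(B\) be disjoint.
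Suppose that a family \(\cF\) contains all unbalanced sets and all sets within Hamming distance \(2\beta n\) of \(Z\) or of \(Z\cup B\).
Then \(\cF\) contains the forward chain or the backward chain.
\end{lemma}
\begin{proof}
Otherwise there are sets \(S=Z\cup(B\cap[j])\) and \(S'=Z\cup(B\setminus[j'])\) outside \(\cF\).
Both are balanced.
For \(i=\min\{j,j'\}\) we obtain
\[
  |B\cap[i]|=|S\cap[i]|-|S'\cap[i]|\le2\beta n.
\]
If \(i=j\), then \(S\) is within distance \(2\beta n\) of \(Z\).
If \(i=j'\), then \(S'\) is within distance \(2\beta n\) of \(Z\cup B\).
Either case is a contradiction.
\end{proof}

\section{Improved Algorithm for Parallel Machines}\label{sec:algo-many}
Section~\ref{sec:extend} shows how to add one part of a solution inside a given family of sets.
Section~\ref{sec:fixed} uses this to prove Theorem~\ref{thm:fixed}, and Section~\ref{sec:any} proves Theorem~\ref{thm:any}.
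All procedures below accept only after finding a solution, which can be recovered by backtracking through their tables.
The optimal \(W\) is found by binary search.

\subsection{Adding One Part}\label{sec:extend}
A \emph{rule} consists of a set \(I\subseteq[n]\), a vector \(a\in\bZ^n\), and bounds \(c_j\in\bZ\cup\{\infty\}\).
A set \(B\) \emph{obeys} the rule if \(B\subseteq I\) and \(a(B\cap[j])\le c_j\) for all \(j\in[n]\).
Being feasible, being a tail, and having weight at most \(W\) are rules.
So is being a head, apart from the equation \(q(A)=Q\).

For a rule and families \(\cZ\subseteq\cF\), let \(\Ext(\cZ)\) be the family of all disjoint unions \(Z\cup B\) such that \(Z\in\cZ\), the set \(B\) obeys the rule, and \(\cF\) contains the forward or the backward chain of \(Z\) and \(B\).

\begin{lemma}\label{lem:extend}
Given a rule and lists of \(\cZ\) and \(\cF\), we can compute \(\Ext(\cZ)\) in time \(O^*(|\cF|)\).
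\end{lemma}
\begin{proof}
For \(S\in\cF\), consider the ways of writing \(S\) as a disjoint union \(Z\cup B\) with \(Z\in\cZ\) and \(B\subseteq I\).
In both recurrences below, the second term is present only if \(j\in S\cap I\) and \(S\setminus\{j\}\in\cF\).

Let \(f_j(S)\) be the least value of \(a(B)\) subject to \(B\subseteq[j]\), the first \(j\) bounds, and the forward chain lying in \(\cF\).
Then \(f_0\) is \(0\) on \(\cZ\) and \(\infty\) elsewhere.
Moreover,
\[
  f_j(S)=\min\bigl\{f_{j-1}(S),\ f_{j-1}(S\setminus\{j\})+a_j\bigr\}
\]
if this minimum is at most \(c_j\), and \(f_j(S)=\infty\) otherwise.

Let \(g_j(S)\) be the largest value of \(\min_{i>j}(c_i-a(B\cap[i]))\) subject to \(B\cap[j]=\emptyset\) and the backward chain lying in \(\cF\).
Then \(g_n\) is \(\infty\) on \(\cZ\) and \(-\infty\) elsewhere, and
\[
  g_{j-1}(S)=\max\bigl\{\min\{g_j(S),c_j\},\ \min\{g_j(S\setminus\{j\}),c_j\}-a_j\bigr\}.
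\]
Finally, \(S\in\Ext(\cZ)\) if and only if \(f_n(S)<\infty\) or \(g_0(S)\ge0\).
\end{proof}

Given cuts \((h_1,Q_1),\ldots,(h_k,Q_k)\) and a family \(\cF\) containing \(\emptyset\), we \emph{add the heads} by computing
\[
  \cZ_0=\{\emptyset\},\qquad
  \cZ_i=\{S\in\Ext(\cZ_{i-1}):q(S)=Q_1+\cdots+Q_i\}\quad(i\in[k]),
\]
where step \(i\) uses the head rule of the \(i\)th cut.
Every member of \(\cZ_k\) is a disjoint union of one head for each cut.

\subsection{A Fixed Number of Machines}\label{sec:fixed}
We use two procedures, depending on how many jobs lie in the heads.

\begin{lemma}\label{lem:small}
If some solution has \(|Y\cup R|\le(1/2-\alpha)n\), we can find a solution deterministically in time \(O^*(n^{O(k)}2^{(1-\alpha^2)n})\).
\end{lemma}
\begin{proof}
Let \(\cF\) be the family of all sets of size at most \((1/2-\alpha)n\).
Hoeffding's inequality gives \(|\cF|\le2^{(1-2\alpha^2)n}\).
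We try all \((n^2+1)^k\) choices of cuts.
For each, we add the heads and then apply \(\Ext\) with the rule~\eqref{eq:feasible} another \(m-k\) times.
For the correct cuts, the resulting family contains \(Y\cup R\).

For each set \(Z\) of this family, we distribute \([n]\setminus Z\) among the tails and the late set by the Lawler--Moore dynamic program on the rounded processing times.
After job \(j\), its state is the vector \((q(B_1\cap[j]),\ldots,q(B_k\cap[j]))\), and it stores the least late weight with which this state can be reached.
A job \(j\notin Z\) is either declared late or added to a tail \(i\) with \(j>h_i\).
At every index we delete the states that violate a tail inequality.
We accept if a final state has late weight at most \(W\), which is correct by Lemma~\ref{lem:cut}.
By Lemma~\ref{lem:round}, there are at most \(|\Sigma(q)|^k\le(n+1)^k2^{\alpha^2n}\) states per index.
Multiplying by \(|\cF|\) gives the running time.
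\end{proof}

\begin{lemma}\label{lem:large}
If some solution has \(Y\ne\emptyset\) and \(|Y\cup B_r|\ge(1/2+\alpha)n\) for some \(r\in\{0,\ldots,k\}\), we can find a solution deterministically in time \(O^*(n^{O(k)}2^{(1-\beta^2)n})\).
\end{lemma}
\begin{proof}
Since \(Y\ne\emptyset\) forces \(\pi>1\), we run this procedure only if \(\pi>1\).
We try all choices of cuts and all \(r\).
Let \(\cF\) consist of the unbalanced sets and of all sets within distance \(2\beta n\) of a set \(Z\) with
\[
  q(Z)\in\{0,\ Q_1,\ Q_1+Q_2,\ \ldots,\ Q_1+\cdots+Q_k\}.
\]
By Lemma~\ref{lem:round} and~\eqref{eq:parameters},
\[
  |\cF|\le2n\cdot2^ne^{-2\beta^2n}+(k+1)2^{(1-\rho+H(2\beta))n}=O^*(2^{(1-\beta^2)n}),
\]
where we used \(\beta^2\le H(2\beta)\le\rho/2\).
We can list \(\cF\) within the same bound.
The unbalanced sets are generated from the violating pairs \((j,|S\cap[j]|)\).
The sets with a given value of \(q\) are listed by meet-in-the-middle, in time \(O^*(2^{n/2})\) plus polynomial time per set.

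We add the heads.
Then we apply \(\Ext\) with the rule of \(B_r\), and afterwards with the rules of all remaining parts, namely the other sets among \(B_0,\ldots,B_k\) and the sets \(X_{k+1},\ldots,X_m\).
We accept if the final family contains \([n]\).
By Lemma~\ref{lem:cut}, we have then found a solution.

Now take the solution from the statement and the correct choices.
Let \(Z\) be the union of an initial segment of its parts, in the order in which they are added.
We claim that \(\cF\) contains all sets within distance \(2\beta n\) of \(Z\).
If \(Z=A_1\cup\cdots\cup A_i\) with \(0\le i\le k\), this holds because \(q(Z)=Q_1+\cdots+Q_i\).
Otherwise \(Z\supseteq Y\cup B_r\).
Then all these sets have size at least \((1/2+\alpha-2\beta)n>(1/2+\beta)n\), so they are unbalanced.
By Lemma~\ref{lem:chains} and induction, every such \(Z\) belongs to the family computed at its step.
In particular, the final family contains \([n]\).
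\end{proof}

\thmfixed*
\begin{proof}
Take \(k=m\) and \(\alpha=1/(4m+4)\), and run both procedures.
Consider a solution, and note that \(R=\emptyset\).
If Lemma~\ref{lem:small} does not apply, then \(|Y|>(1/2-\alpha)n\).
The sets \(B_0,\ldots,B_m\) partition \([n]\setminus Y\), so the largest of them, say \(B_r\), satisfies
\[
  |Y\cup B_r|\ge|Y|+\frac{n-|Y|}{m+1}\ge\Bigl(\frac12-\alpha\Bigr)n+\frac{n}{2m+2}=\Bigl(\frac12+\alpha\Bigr)n.
\]
The second inequality holds because the middle expression increases with \(|Y|\).
Hence Lemma~\ref{lem:large} applies.
We have \(\lambda=\Theta(m^{-3})\) and \(\rho=\Theta(m^{-6})\), so we can take \(\epsilon_m=\beta^2=\Omega(m^{-12}/\log^2(2m))\).
\end{proof}

This proof remains valid if the bounds \(d_j\) in~\eqref{eq:feasible} differ between machines.
Theorem~\ref{thm:fixed} therefore also covers uniform machines and multiple knapsack with a fixed number of knapsacks.

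\subsection{An Arbitrary Number of Machines}\label{sec:any}
Let \(n\) be large and \(t=\lfloor n^{1/30}\rfloor\).
For a solution, let \(N(s)\) be the total size of the sets \(X_i\) with \(|X_i|\le s\).
If many jobs lie in small sets, we gain by reordering the machines.

\begin{lemma}\label{lem:reorder}
Let \((s,\mu)\) be \((n/t,\,1/10)\) or \((n/t^4,\,1/(20t))\).
If some solution has \(N(s)\ge\mu n\), we can find a solution with probability \(1-o(1)\) in time \(O^*(2^{n-\Omega(t)})\).
\end{lemma}
\begin{proof}
Put \(\kappa=\lfloor\mu n/(8s)\rfloor\).
In both cases \(\mu^2\kappa=\Omega(t)\).
Choose a uniformly random set \(K\) of \(\kappa\) jobs, and let
\[
  \cF=\bigl\{S:\bigl||S|-n/2\bigr|>\mu n/8\bigr\}\cup\bigl\{S:|S\cap K|\ge(1+\mu)\kappa/2\bigr\}.
\]
By Hoeffding's inequality, \(|\cF|\le2^{n-\Omega(t)}\), and we can list \(\cF\) by cardinalities.
Starting from \(\{\emptyset\}\), we apply \(\Ext\) \(m\) times with the rule~\eqref{eq:feasible} and once with the rule of the late set.
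We try all \(m+1\) positions for the latter, and accept if we reach \([n]\).
Since the machines are identical, it suffices to find one order of the parts whose concatenated forward chains lie in \(\cF\).

Select sets \(X_i\) of size at most \(s\) whose union \(T\) satisfies \(\mu n\le|T|\le\mu n+s\le n/4\).
Fix an order of all parts, independently of \(K\), in which the selected ones come last.
Its chain consists of \(n+1\) sets.
Hoeffding's inequality also holds for sampling without replacement~\cite{Hoeffding}.
So with probability \(1-(n+2)e^{-\Omega(\mu^2\kappa)}=1-o(1)\), the set \(T\) and all sets of this chain satisfy
\begin{equation}\label{eq:sample}
  |S\cap K|\ge(|S|/n-\mu/8)\kappa.
\end{equation}

Now move the selected parts that meet \(K\) to the front.
Their union \(T'\) contains \(T\cap K\) and has size at most \(\kappa s\le\mu n/8\).
Let \(S\) be a set of the new chain with \(\bigl||S|-n/2\bigr|\le\mu n/8\).
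As \(|T'|<|S|<n-|T|\), we have \(S=T'\cup S_0\) for a set \(S_0\) of the old chain that is disjoint from \(T\).
Moreover, \(|S_0|\ge(1/2-\mu/4)n\).
By~\eqref{eq:sample},
\[
  |S\cap K|=|T\cap K|+|S_0\cap K|\ge\Bigl(\mu-\frac\mu8\Bigr)\kappa+\Bigl(\frac12-\frac\mu4-\frac\mu8\Bigr)\kappa=\frac{1+\mu}2\,\kappa.
\]
Hence the new chain lies in \(\cF\).
\end{proof}

\thmany*
\begin{proof}
We run Lemma~\ref{lem:reorder} for both pairs \((s,\mu)\).
We also run Lemmas~\ref{lem:small} and~\ref{lem:large} with \(k=\min\{m,t^4\}\) and \(\alpha=1/(20t)\).
Then \(\lambda=\Omega(t^{-6})\), \(\rho=\Omega(t^{-12})\), and \(\beta^2n=\Omega(t^6/\log^2t)\), while \(n^{O(k)}=2^{O(t^4\log t)}\).
So all procedures take time \(O^*(2^{n-\Omega(t)})\).

Consider a solution to which Lemma~\ref{lem:reorder} does not apply, and number the machines so that \(|X_1|\ge\cdots\ge|X_m|\).
Fewer than \(t^4\) of these sets have more than \(n/t^4\) jobs, so \(|R|\le N(n/t^4)<\alpha n\).
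If Lemma~\ref{lem:small} does not apply either, then \(|Y|>(1/2-2\alpha)n\).
We show that Lemma~\ref{lem:large} applies.

This is clear if \(|Y|\ge(1/2+\alpha)n\).
Otherwise, since \(N(n/t)<n/10\), at least \((1/2-\alpha-1/10)n\ge n/3\) jobs lie neither in \(Y\) nor in a set \(X_i\) of size at most \(n/t\).
These jobs belong to \(B_0\) or to the tails of the fewer than \(t\) machines with \(|X_i|>n/t\).
One of these at most \(t\) sets, say \(B_r\), has at least \(n/(3t)>3\alpha n\) jobs.
Thus \(|Y\cup B_r|\ge(1/2+\alpha)n\).
\end{proof}

\section{Conclusion}\label{sec:conclusion}
Neither \(2^{n/2}\) for one machine nor \(2^n\) for parallel machines is the optimal running time for weighted tardy jobs.
Three questions remain.
First, our reduction turns a saving of \(\delta\) for Subset Sum into a saving of only \(2^{-O(\delta^{-1}\log\delta^{-1})}\).
Do \(1||\sum_jw_jU_j\) and Subset Sum have the same exponent, as they do with \(o(n)\) distinct due dates?
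Second, can the base \(\sqrt3\) be lowered for two machines?
Third, Theorem~\ref{thm:any} saves a superpolynomial but subexponential factor.
Can \(P||\sum_jw_jU_j\) be solved in time \(O^*((2-\epsilon)^n)\) with \(\epsilon>0\) independent of \(m\)?

\section*{Declaration of Generative AI Use}
The results, proofs, and text of this paper were produced by the AI system Claude.
They have not been independently refereed.

\end{document}
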